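\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\prox}{\mathbf{m}}
\DeclareMathOperator{\codim}{codim}

\title[Taylor truncation and hyperbolicity]{Taylor truncation and hyperbolicity of generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of B\'erczi and Kirwan on the Green--Griffiths--Lang and Kobayashi conjectures for generic hypersurfaces in $\PP^{n+1}$, with the smaller degree bounds $8n^4$ and $8(2n-1)^4$. The proof relies only on textbook results.
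\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to prove, by direct arguments, that entire curves in a generic projective hypersurface of polynomial degree are algebraically degenerate. B\'erczi and Kirwan \cite{bk} established this for hypersurfaces in $\PP^{n+1}$ of degree at least $16n^3(5n+4)$ by means of non-reductive geometric invariant theory, and deduced hyperbolicity in degree at least $16(2n-1)^3(10n-1)$. We obtain both theorems, with bounds more than ten times smaller, from two intersection numbers on a complete intersection and one explicit formula for a vector field.

An \emph{entire curve} in a complex projective variety $X$ is a nonconstant holomorphic map $\CC\to X$, and $X$ is \emph{Brody hyperbolic} if it has none. A property holds for a \emph{generic} hypersurface of degree $d$ if it holds on a nonempty Zariski open subset of the space of equations. The first of the two conjectures which concern us goes back to \cite{kob}.

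\begin{conjecture}[\textbf{Kobayashi}]
If $d$ is large enough in terms of $n$, then Brody hyperbolicity holds for generic hypersurfaces of degree $d$ in $\PP^{n+1}$.
\end{conjecture}

This was proved by Siu \cite{siu15} and by Brotbek \cite{brotbek}, and what remains is to find the best bound on $d$. For large $n$, Guo, Hou and Xie \cite{ghx} have recently reached the sharp range $d\ge 2n$ for equations outside a set of measure zero. Their theorem does not give a Zariski open set, and for generic hypersurfaces of arbitrary dimension the bound of \cite{bk} is the best we know of. The second conjecture comes from \cite{gg,lang}.

\begin{conjecture}[\textbf{Green--Griffiths--Lang}]
In a projective variety of general type, the union of all entire curves is not Zariski dense.
\end{conjecture}

Diverio, Merker and Rousseau \cite{dmr} proved this for generic hypersurfaces of degree at least $2^{n^5}$. Later bounds, such as that of Merker and Ta \cite{mt}, were still at least exponential in $n$ until the work of B\'erczi and Kirwan. The following two statements contain their main results.

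\begin{theorem}[\textbf{Algebraic degeneracy in polynomial degree}]\label{thm:ggl}
Let $n\ge1$ and $d\ge 8n^4$. A generic hypersurface $X\subseteq\PP^{n+1}$ of degree $d$ has a Zariski closed subset $Y\subsetneq X$ which contains every entire curve in $X$.
\end{theorem}

\begin{theorem}[\textbf{Hyperbolicity in polynomial degree}]\label{thm:kob}
Let $n\ge 1$ and $d\ge 8(2n-1)^4$. A generic hypersurface of degree $d$ in $\PP^{n+1}$ contains no entire curve.
\end{theorem}

We follow the strategy of Siu \cite{siu04,siu15}, in the form given to it in \cite{dmr}. One first finds a differential equation for entire curves, as a section of a big line bundle on a projective model of the space of $k$-jets. One then differentiates it along \emph{slanted} vector fields, which move the jet and the hypersurface together, to get more equations. This strategy has led to polynomial bounds on two models, both with $k=n$.
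\begin{enumerate}
\item B\'erczi and Kirwan \cite{bk} use a non-reductive quotient by the reparametrisation group. Intersection numbers on it are iterated residues, which they expand in powers of $d$ and estimate coefficient by coefficient.
\item Cadorel \cite{cadorel} showed that the weighted projective bundles of Green and Griffiths are enough for a polynomial bound. He computes with weighted Segre classes, again estimates all coefficients, and obtains degeneracy for $d>\frac{153}{4}n^5$. This is the work closest to ours, and we take from it the choice of a weighted projective model.
\end{enumerate}
For the second half of the strategy both papers quote \cite{dmr}, together with Darondeau's refinement \cite{dar} of Merker's construction \cite{merker} of slanted vector fields.

Our first simplification is to cut the model out of the product of $X$ with a weighted projective space by $k$ equations. The two intersection numbers which decide bigness are then single terms, so there is no expansion in $d$ to estimate. Their ratio shows that taking $k=2n-1$ in place of $k=n$ saves a factor of order $n$.

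The second is to get all the slanted vector fields we need from one formula, \eqref{eq:G} below, by truncating Taylor expansions. These fields have pole order at most $2k$, against $5k-2$ in \cite{dar}. They extend to nonlinear changes of coordinates the fields which P\u{a}un \cite{paun} attached to matrices when $n=k=2$. In that case, fields whose component along the space of equations is cancelled at a chosen point also appear in \cite{chlx}.

Apart from basic algebraic geometry, we quote only Siu's numerical criterion for bigness, Newton's inequalities, and one-variable Nevanlinna theory up to the lemma on the logarithmic derivative. Each is stated where it is used.

In \S\ref{sec:jets} we define jet differentials and the projective model $Z_F$, and in \S\ref{sec:fields} we construct the vector fields. In \S\ref{sec:reduce} degeneracy is reduced to the bigness of a class on $Z_F$, which is checked in \S\ref{sec:proof}. Finally \S\ref{sec:kob} deduces Theorem \ref{thm:kob} by a short version of the argument of Riedl and Yang \cite{ry}.

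\section{Jet differentials}\label{sec:jets}

Fix integers $d>k\ge n\ge1$ and put $N=n+1$. We write $z=(z_0,\dots,z_N)$ for homogeneous coordinates on $\PP^N$, and $x_i=z_i/z_0$ for the coordinates on the chart $\CC^N=\{z_0\neq0\}$.

\subsection{The universal hypersurface}
Let $V=\CC[y_1,\dots,y_N]_{\le d}$. For $F\in V$ let $X_F\subseteq\PP^N$ be the zero set of the form $z_0^dF(x)$. Let $S\subseteq V$ be the set of those $F$ for which the $N$ forms
\[
z_0^{d-1}\partial_iF(x),\qquad 1\le i\le N,
\]
have no common zero on $X_F$. This set is Zariski open and contains $1+y_1^d+\dots+y_N^d$. The family
\[
\calx=\{(F,[z])\in S\times\PP^N: [z]\in X_F\}\longrightarrow S
\]
is smooth. Its fibres are smooth, hence irreducible, hypersurfaces of degree $d\geq 2$, so $X_F\cap\CC^N$ is dense in $X_F$.

\subsection{Jets and differential operators}\label{subsec:jets}
Let $\Xi$ be the space of polynomials $\xi(t)=\xi_1t+\dots+\xi_kt^k$ with coefficients $\xi_j=(\xi_{j,1},\dots,\xi_{j,N})\in\CC^N$. The group $\CC^*$ acts on it by $(\lambda\cdot\xi)(t)=\xi(\lambda t)$, so that $\xi_j$ has weight $j$. Expand
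\begin{equation}\label{eq:expand}
F(x+\xi(t))\equiv F(x)+\sum_{j=1}^k\Phi_j(F,x,\xi)\,t^j \pmod{t^{k+1}}.
\end{equation}
By Taylor's formula $\Phi_j$ has weight $j$ in $\xi$ and degree at most $d-1$ in $x$, and
\begin{equation}\label{eq:triangular}
\Phi_j=\sum_{i=1}^N\partial_iF(x)\,\xi_{j,i}+\bigl(\text{a polynomial in }F,x,\xi_1,\dots,\xi_{j-1}\bigr).
\end{equation}
Define $J\subseteq S\times(\CC^{N+1}\setminus 0)\times\Xi$ by the equations
\begin{equation}\label{eq:J}
z_0^dF(x)=0,\qquad z_0^{d-1}\Phi_j(F,x,\xi)=0\quad(1\le j\le k),
\end{equation}
which are polynomial in $(F,z,\xi)$ and homogeneous in $z$. We write $J_U$ and $J_F$ for the parts of $J$ over an open set $U\subseteq S$ and over a point $F\in S$. For $p\in X_F\cap\CC^N$ we write $J_{F,p}\subseteq\Xi$ for the fibre over $(F,(1,p))$. It is the space of $k$-jets of curves in $X_F$ at $p$.

On the open set where $z_0^{d-1}\partial_iF(x)\ne0$, formula \eqref{eq:triangular} lets us solve \eqref{eq:J} successively for $\xi_{1,i},\dots,\xi_{k,i}$, as weighted homogeneous polynomials in the other $nk$ coordinates of $\xi$ with regular coefficients. By the definition of $S$ these open sets cover $\calx$, including its points at infinity. Hence $J$ is a Zariski locally trivial bundle over $\{(F,z):(F,[z])\in\calx\}$, with fibre $\CC^{nk}$ and with trivialisations respecting the weights. In particular $J$ is smooth.

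\begin{definition}
Let $m\ge1$ and $e$ be integers. A \emph{jet differential of type $(m,e)$} over a Zariski open set $U\subseteq S$ is a regular function $P$ on $J_U$ such that
\[
P(F,sz,\lambda\cdot\xi)=s^{-e}\lambda^mP(F,z,\xi)\qquad\text{for all }s,\lambda\in\CC^*.
\]
\end{definition}

All the weights are at least $1$, so the restriction of $P$ to a fibre $J_{F,p}\cong\CC^{nk}$ is a polynomial of degree at most $m$.

\subsection{The projective model}\label{subsec:model}
Let $\WW=(\Xi\setminus0)/\CC^*$, a weighted projective space of dimension $Nk-1$. When $m$ is a positive multiple of $k!$, the sheaf $\calo_\WW(m)$ is an ample line bundle, generated by the monomials $\xi_{j,i}^{m/j}$. On $\PP^N\times\WW$ we have the nef rational classes
\[
h=c_1(\calo_{\PP^N}(1)),\qquad u=\tfrac1{k!}\,c_1(\calo_\WW(k!)),
\]
and the line bundles $L_{m,e}=\calo_{\PP^N}(-e)\boxtimes\calo_\WW(m)$ of class $mu-eh$.

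The equations \eqref{eq:J} define a subvariety $Z\subseteq\calx\times\WW$. By \S\ref{subsec:jets} it is a locally trivial bundle over $\calx$ whose fibre is a weighted projective space of dimension $nk-1$. Thus $Z\to S$ is flat and projective, and its fibres $Z_F$ are irreducible varieties of dimension
\[
D=n+nk-1.
\]
A section of $L_{m,e}$ on $Z|_U$ gives a regular function on $J_U\setminus\{\xi=0\}$ of degree $-e$ in $z$ and weight $m$ in $\xi$. As $m>0$, this function is locally bounded near $\xi=0$. Since $J_U$ is smooth, it extends to a jet differential of type $(m,e)$.

\section{Slanted vector fields}\label{sec:fields}

Let $v=(v_1,\dots,v_N)$, where the $v_i$ are polynomials in $N$ variables of degree at most $k$ with $v_i(0)=0$. The vector field $\sum_i v_i(y-x)\,\partial/\partial y_i$ fixes the point $x$ and moves the jets at $x$. It does not act on $V$, because it raises degrees. However, the equations of $J$ involve only the Taylor polynomial of $F$ of order $k$ at $x$, and this leaves room to bring the degree back down. Write $\tau_x$ for the operator which takes a polynomial in $y$ to its Taylor polynomial of order $k$ at $y=x$.

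\begin{lemma}\label{lem:G}
Given $v$ as above and $p\in\CC^N$, there is a polynomial map $G:V\times\CC^N\to V$ such that
\begin{enumerate}[\upshape(i)]
\item $G(F,x)$ has degree at most $2k$ in $x$;
\item $\tau_xG(F,x)=\tau_x\bigl(\sum_i v_i(y-x)\,\partial_iF(y)\bigr)$ for all $F$ and $x$;
\item $G(F,p)=\tau_pG(F,p)$ for all $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\partial_iF$ in monomials in $y-p$, and take a fixed factor of degree $k$ out of each monomial of degree at least $k$. This gives
\[
\partial_iF(y)=\sum_{|\beta|\le k}(y-p)^\beta F_{i\beta}(y),
\]
where $F_{i\beta}$ depends linearly on $F$, has degree at most $d-k$, and is constant if $|\beta|<k$. Put
\begin{equation}\label{eq:G}
G(F,x)=\sum_{i,\beta}F_{i\beta}(y)\;\tau_x\bigl(v_i(y-x)\,(y-p)^\beta\bigr).
\end{equation}
This has degree at most $(d-k)+k$ in $y$, so it lies in $V$.

The product $v_i(y-x)(y-p)^\beta$ has total degree at most $2k$ in $(x,y)$. When it is written in the variables $x$ and $y-x$, the operator $\tau_x$ just deletes some of its monomials. This proves (i). The deleted monomials vanish to order at least $k+1$ at $y=x$, which proves (ii). For $x=p$ the terms of \eqref{eq:G} with $|\beta|=k$ are zero, because $v_i(0)=0$, and the other terms have degree at most $k$ in $y$. This proves (iii).
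\end{proof}

Consider the vector field $\Theta_v$ on $V\times\CC^N\times\Xi$ given by
\[
\dot F=-G(F,x),\qquad \dot x=0,\qquad \dot\xi(t)=v(\xi(t))\bmod t^{k+1}.
\]
Since $\xi(0)=0$, property (ii) gives
\[
\Theta_v\bigl(F(x+\xi(t))\bigr)\equiv-G(F,x)(x+\xi(t))+\sum_iv_i(\xi(t))\,\partial_iF(x+\xi(t))\equiv0
\]
modulo $t^{k+1}$. By \eqref{eq:expand}, $\Theta_v$ therefore annihilates $F(x),\Phi_1,\dots,\Phi_k$.

By (i) we may view $z_0^{2k}\Theta_v$ as a polynomial vector field on $V\times\CC^{N+1}\times\Xi$, with $\dot z=0$ and with coefficients homogeneous of degree $2k$ in $z$. It annihilates the equations \eqref{eq:J}, so it is tangent to $J$, and it is invariant under $\xi(t)\mapsto\xi(\lambda t)$. Consequently
\begin{equation}\label{eq:type}
P\text{ has type }(m,e)\quad\Longrightarrow\quad z_0^{2k}\Theta_vP\text{ has type }(m,e-2k).
\end{equation}

\begin{proposition}\label{prop:move}
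Let $P$ be a jet differential of type $(m,e)$ over $U$. Let $F^0\in U$ and $p\in X_{F^0}\cap\CC^N$, and suppose that $P$ is not identically zero on $J_{F^0,p}$. Then for each $\xi^0\in J_{F^0,p}$ with $\xi^0_1\ne0$ there is a jet differential $Q$ over $U$, of type $(m,e')$ with $e'\ge e-2km$, such that $Q(F^0,(1,p),\xi^0)\neq0$.
\end{proposition}

\begin{proof}
We may assume that $\partial_NF^0(p)\neq0$, so that the coefficients of the first $n$ components of $\xi(t)$ are coordinates on $J_{F^0,p}\cong\CC^{nk}$. We claim that for every $\eta\in\CC^{nk}$ some $\Theta_v$ is tangent to this fibre and takes the value $\eta$ at $\xi^0$.

Since $\xi_1^0\neq0$, some component $\varphi(t)$ of $\xi^0(t)$ has $\varphi'(0)\neq0$, and then $\varphi,\varphi^2,\dots,\varphi^k$ form a basis of $t\CC[t]/(t^{k+1})$. So we can choose $v_1,\dots,v_n$ such that the coefficients of $v_1(\xi^0(t)),\dots,v_n(\xi^0(t))$ modulo $t^{k+1}$ are the entries of $\eta$. Let $v_N(w)$ be the Taylor polynomial of order $k$ at $w=0$ of
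\[
-\sum_{i=1}^n v_i(w)\,\frac{\partial_iF^0(p+w)}{\partial_NF^0(p+w)}.
\]
Then $v_N(0)=0$ and $\tau_p\bigl(\sum_{i=1}^N v_i(y-p)\partial_iF^0(y)\bigr)=0$. By (ii) and (iii) of Lemma \ref{lem:G} we get $G(F^0,p)=0$. Thus $\dot F$ and $\dot x$ both vanish along $J_{F^0,p}$, and the claim follows.

The restriction of $P$ to $J_{F^0,p}$ is a nonzero polynomial of degree at most $m$, so its order of vanishing $\mu$ at $\xi^0$ is at most $m$. If $\mu>0$, choose a direction $\eta$ in which its lowest homogeneous part at $\xi^0$ has nonzero derivative, and take $v$ as in the claim. The restriction of $z_0^{2k}\Theta_vP$ to $J_{F^0,p}$ then vanishes at $\xi^0$ to order exactly $\mu-1$. After $\mu$ such steps we reach a jet differential $Q$ which does not vanish at $\xi^0$. By \eqref{eq:type} it has type $(m,e-2k\mu)$.
\end{proof}

\section{Reducing degeneracy to intersection theory}\label{sec:reduce}

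Let $f$ be an entire curve in $X_F$ which is not contained in $\{z_0=0\}$. We represent it by $\hat f=(f_0,f_1,\dots,f_N)$, where $f_0=1$ and the $f_i$ are meromorphic. Away from the poles define $\xi^f:\CC\to\Xi$ by $\xi^f_{j,i}=f_i^{(j)}/j!$. Then $(F,\hat f,\xi^f)$ takes values in $J_F$.

The next statement is the fundamental vanishing theorem of Green--Griffiths \cite{gg}, Siu--Yeung \cite{sy} and Demailly \cite{dem} in our coordinates. We include the standard proof by logarithmic derivatives. For a meromorphic function $g$ on $\CC$, let $\prox(r,g)$ be the mean of $\log^+|g|$ on the circle of radius $r$, and let $T(r,g)$ be the Nevanlinna characteristic. We use the following facts \cite[Chapter 1 and Theorem 3.1]{hayman}.
\begin{enumerate}[(a)]
\item If $g$ is entire then $T(r,g)=\prox(r,g)$.
\item If $g_0\not\equiv0$ then $T(r,g/g_0)\le T(r,g)+T(r,g_0)+O(1)$.
\item If $g$ is nonconstant then $T(r,g)\to\infty$, and for each $j\geq 1$ we have $\prox(r,g^{(j)}/g)=o(T(r,g))$ as $r\to\infty$ outside a set of finite measure.
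\end{enumerate}

\begin{proposition}[Vanishing]\label{prop:vanish}
Let $Q$ be a jet differential of type $(m,e)$ over $U$ with $e>2m$. If $F\in U$ and $f$ is as above, then $Q(F,\hat f,\xi^f)\equiv0$.
\end{proposition}

\begin{proof}
Use maximum norms, and put $|\xi|=\max_j\|\xi_j\|^{1/j}$. The subset of $J_F$ where $\|z\|=1$ and $|\xi|\le1$ is compact, so by homogeneity $|Q|\le C\|z\|^{-e}|\xi|^m$ on $J_F$ for some constant $C$. Put $g_i=f_i\cdot Q(F,\hat f,\xi^f)$ for $0\le i\le N$. Since $\|\hat f\|\ge1$ and $e\ge2m+1$,
\begin{equation}\label{eq:bound}
|g_i|\le C\bigl(|\xi^f|\,\big/\,\|\hat f\|^2\bigr)^m.
\end{equation}
If $\hat f$ has a pole of order $\nu\ge1$ at $\zeta_0$, then $|\xi^f(\zeta)|=O(|\zeta-\zeta_0|^{-\nu-1})$. As $\nu+1\le2\nu$, the right side of \eqref{eq:bound} is bounded near $\zeta_0$. Hence the $g_i$ are entire. Moreover
\[
|\xi^f|\,\big/\,\|\hat f\|^2\le\max_{l,j}\bigl|f_l^{(j)}/f_l\bigr|^{1/j},
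\]
where $1\le j\le k$ and $f_l$ runs over the nonconstant components of $\hat f$. Put $T(r)=\sum_iT(r,f_i)$. By \eqref{eq:bound}, (a) and (c), we have $T(r,g_i)=o(T(r))$ outside a set of finite measure. If $g_0\not\equiv0$ then $f_i=g_i/g_0$, and (b) gives $T(r)=o(T(r))$ outside that set, which is absurd. So $g_0\equiv0$.
\end{proof}

\begin{theorem}[Degeneracy from bigness]\label{thm:criterion}
Suppose that there is a rational number $c>2k+2$ such that $u-ch$ is big on $Z_F$ for every $F\in S$. Then there is a nonempty Zariski open set $\calx^\circ\subseteq\calx\cap\{z_0\ne0\}$ such that, for $(F,p)\in\calx^\circ$, no entire curve in $X_F$ passes through $p$.
\end{theorem}

\begin{proof}
By the semicontinuity theorem and Grauert's theorem \cite[III.12.8 and III.12.9]{hartshorne}, for each $L_{m,e}$ there is a dense Zariski open set of $F\in S$ for which every section of $L_{m,e}$ on $Z_F$ extends over a Zariski neighbourhood of $F$. These countably many open sets have a common point $F^0$. By bigness, some $L_{m,e}$ with $e=cm$ has a nonzero section on $Z_{F^0}$. Extending it, we obtain by \S\ref{subsec:model} a jet differential $P$ of type $(m,e)$ over a neighbourhood $U$ of $F^0$, which is nonzero on $J_{F^0}$. Put
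\[
\calx^\circ=\{(F,p): F\in U,\ p\in X_F\cap\CC^N,\ P\not\equiv0\text{ on }J_{F,p}\}.
\]
This set is open because $J$ is locally trivial. It is nonempty because $X_{F^0}\cap\CC^N$ is dense in $X_{F^0}$.

Suppose that $(F,p)\in\calx^\circ$ and that an entire curve $f$ in $X_F$ passes through $p$. The zeros of $f'$ are isolated, so we can find $\zeta\in\CC$ with $(F,f(\zeta))\in\calx^\circ$ and $f'(\zeta)\ne0$. Proposition \ref{prop:move} gives a jet differential $Q$ of type $(m,e')$, where $e'\ge(c-2k)m>2m$, with $Q(F,\hat f(\zeta),\xi^f(\zeta))\neq0$. This contradicts Proposition \ref{prop:vanish}.
\end{proof}

Bigness will come from the following criterion.

\begin{theorem}[Siu; see {\cite[Theorem 2.2.15]{laz}}]\label{thm:siu}
Let $A$ and $B$ be nef $\QQ$-divisors on an irreducible projective variety of dimension $D$. If $A^D>D\,A^{D-1}\cdot B$, then $A-B$ is big.
\end{theorem}

\section{Proof of Theorem \ref{thm:ggl}}\label{sec:proof}

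\subsection{Integration on $Z_F$}
Let $\sigma_r$ be the $r$th elementary symmetric function of the numbers $1,2,\dots,k$, with $\sigma_0=1$.

\begin{proposition}\label{prop:numbers}
For $F\in S$ there is a constant $\kappa>0$ such that
\[
\int_{Z_F}u^D=\kappa\,\sigma_{k-n}\,(d-1)^n,\qquad \int_{Z_F}u^{D-1}h=\kappa\,\sigma_{k-n+1}\,(d-1)^{n-1}.
\]
\end{proposition}

\begin{proof}
The variety $Z_F$ is irreducible of codimension $k$ in $X_F\times\WW$. As a set it is the intersection of the $k$ Cartier divisors $(z_0^{d-1}\Phi_j)^{k!}=0$, whose classes are $k!\,((d-1)h+ju)$. This intersection is proper, so the class of $Z_F$ is a positive multiple of
\[
\prod_{j=1}^k\bigl((d-1)h+ju\bigr)=\sum_{r=0}^k\sigma_{k-r}\,(d-1)^r\,h^ru^{k-r}.
\]
On $X_F\times\WW$ the only nonzero monomial of top degree in $h$ and $u$ is $h^nu^{Nk-1}$, and its integral is positive. Multiplying by $u^D$ therefore selects the term $r=n$, and multiplying by $u^{D-1}h$ selects the term $r=n-1$.
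\end{proof}

\subsection{Proof of positivity}\label{subsec:positive}
Let $d\ge8n^4$ and take $k=2n-1$, so that $D=2n^2-1$ and $2k+2=4n$.

Newton's inequalities \cite[Theorem 51]{hlp} say that the means $s_r=\sigma_r/\binom kr$ satisfy $s_{r-1}s_{r+1}\le s_r^2$ for $0<r<k$. Thus the ratios $s_r/s_{r-1}$ do not increase with $r$. Since $\binom{k}{n}=\binom{k}{n-1}$, we get
\[
\frac{\sigma_n}{\sigma_{n-1}}=\frac{s_n}{s_{n-1}}\le\frac{s_1}{s_0}=\frac{k+1}{2}=n.
\]
By Proposition \ref{prop:numbers}, for every $F\in S$,
\[
\frac{\int_{Z_F}u^D}{D\int_{Z_F}u^{D-1}h}=\frac{(d-1)\,\sigma_{n-1}}{D\,\sigma_n}\ge\frac{8n^4-1}{n(2n^2-1)}>4n.
\]
Choose a rational number $c$ strictly between the last two quantities. Theorem \ref{thm:siu}, with $A=u$ and $B=ch$, shows that $u-ch$ is big on every $Z_F$. Since $c>2k+2$, Theorem \ref{thm:criterion} applies and provides the set $\calx^\circ$.

The map $\calx\to S$ is smooth, so the image of $\calx^\circ$ is a nonempty Zariski open subset of $S$. For $F$ in this image,
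\[
Y=\{p\in X_F:(F,p)\notin\calx^\circ\}
\]
is a proper Zariski closed subset of $X_F$ containing every entire curve. This proves Theorem \ref{thm:ggl}. \qed

\begin{remark}
For $k=n$ the ratio $\sigma_{k-n+1}/\sigma_{k-n}$ equals $n(n+1)/2$, and the same argument gives a bound of order $n^5$, as in \cite{cadorel}. Passing to $k=2n-1$ brings this ratio down to at most $n$, while $D$ and $2k+2$ at most double.
\end{remark}

\section{Proof of Theorem \ref{thm:kob}}\label{sec:kob}

For $r\ge1$ let $M_r$ be the space of polynomials in $y_1,\dots,y_r$ of degree at most $d$ which vanish at the origin. Each $F\in M_r$ defines a subset $X_F\subseteq\PP^r$ as before, now possibly singular, with $X_0=\PP^r$. Let $B_r\subseteq M_r$ be the Zariski closure of the set of $F$ for which some entire curve in $X_F$ passes through the origin of $\CC^r$. It contains $0$. The following lemma is a form of the principle of Riedl and Yang \cite{ry} that codimension grows under hyperplane sections.

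\begin{lemma}\label{lem:ry}
If $r\ge2$ and $B_r\ne M_r$, then $\codim(B_{r-1},M_{r-1})>\codim(B_r,M_r)$.
\end{lemma}

\begin{proof}
Setting $y_r=0$ defines a linear surjection $\rho:M_r\to M_{r-1}$. An entire curve in a hyperplane section of $X_F$ is an entire curve in $X_F$, and $\rho^{-1}$ commutes with closure, so $\rho^{-1}(B_{r-1})\subseteq B_r$. If the inequality fails, some irreducible component $C$ of $B_r$ is therefore the preimage of a component of $B_{r-1}$. Then $C$ is stable under adding elements of $\ker\rho=y_r\CC[y]_{\le d-1}$.

The connected group $\mathrm{GL}_r(\CC)$ preserves $B_r$, so it preserves $C$. Hence $C$ is stable under adding elements of $y_i\CC[y]_{\le d-1}$ for every $i$. These subspaces span $M_r$, so $C=M_r$, a contradiction.
\end{proof}

Now let $d\ge8(2n-1)^4$. In dimension $2n-1$, \S\ref{subsec:positive} provides the open set $\calx^\circ$ of Theorem \ref{thm:criterion}. Fix a point $p\in\CC^{2n}$ occurring in it, and translate $p$ to the origin. The polynomials $F$ with $(F,p)\in\calx^\circ$ become a nonempty open subset of $M_{2n}$ disjoint from $B_{2n}$. So $B_{2n}$ has codimension at least $1$, and $n-1$ applications of Lemma \ref{lem:ry} show that $B_{n+1}$ has codimension at least $n$.

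Return to $V=\CC[y_1,\dots,y_{n+1}]_{\le d}$, in which $M_{n+1}$ is a hyperplane. The algebraic set
\[
\{(F,p)\in V\times\CC^{n+1}:F(p+y)\in B_{n+1}\}\cong B_{n+1}\times\CC^{n+1}
\]
has dimension at most $(\dim V-1-n)+(n+1)=\dim V$. Its fibre over a generic $F\in V$ is therefore finite. An entire curve in $X_F$ meeting the chart $\{z_0\neq0\}$ would give infinitely many points of this fibre, so for generic $F$ there is no such curve. By symmetry the same holds for each of the $n+2$ charts $\{z_i\neq0\}$. These cover $\PP^{n+1}$, and Theorem \ref{thm:kob} follows. \qed

\end{document}
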